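\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{conjecture}[lemma]{Conjecture}
\theoremstyle{remark}
\newtheorem{claim}{Claim}

\newcommand{\F}{\mathbb{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\spn}[1]{\langle #1\rangle}

\title{\bf Clique minors in dense real and complex matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We extend Thomason's theorem on complete minors to matroids representable in characteristic zero. A simple complex-representable matroid $M$ with no $U_{2,\ell+2}$-minor and no $M(K_t)$-minor has at most $(\ell-1)(\alpha+o(1))t\sqrt{\log t}\cdot r(M)$ elements, where $\alpha=0.319\ldots$. Over the reals the factor $\ell-1$ drops to $2$ when $\ell\geq3$. Both bounds are asymptotically sharp, which proves two conjectures of Nelson, Norin and Rivera Omana.
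\end{abstract}

\section{Introduction}

A classical theorem of Kostochka~\cite{Kos} and Thomason~\cite{Th84} says that average degree of order $t\sqrt{\log t}$ forces a $K_t$-minor. (Logarithms are natural.) Thomason~\cite{Th01} later found the constant. If $f(t)$ is the supremum of $|E(G)|/|V(G)|$ over simple graphs $G$ with no $K_t$-minor, then
\begin{equation}\label{eq:thomason}
f(t)=(\alpha+o(1))\,t\sqrt{\log t},\qquad\text{where }\alpha=0.319\ldots.
\end{equation}
Equivalently, \eqref{eq:thomason} determines how many elements per unit of rank force $M(K_t)$ as a minor of a simple graphic matroid. For wider classes of matroids one must also bound the length of lines, since the uniform matroid $U_{2,n}$ is arbitrarily dense and has no $M(K_4)$-minor.

Several results of this kind are known. Geelen and Whittle~\cite{GW} proved that $|M|/r(M)$ is bounded for simple matroids $M$ with no $U_{2,\ell+2}$-minor and no $M(K_t)$-minor. Geelen~\cite{Gee} obtained the bound $\ell^{\ell^{3t}}$. Nelson, Norin and Rivera Omana~\cite{NNR} improved this to $\ell^{(\ell-1)^2t^4\log t}$ for large $t$, and showed that exponential growth is necessary over finite fields. For frame matroids they determined the answer to within a factor of two. When no clique is excluded, Kung~\cite{Kung} proved that a simple complex-representable matroid of rank $r$ with no $U_{2,\ell+2}$-minor has $O(r^2)$ elements. The exact bound $(\ell-1)\binom r2+r$ is due to Geelen, Nelson and Walsh~\cite{GNW} for large $r$, and to Kroeker and Lund~\cite{KL} for all $r$.

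Nelson, Norin and Rivera Omana \cite[Conjectures 1.7 and 1.8]{NNR} conjectured that for real- and complex-representable matroids the answer is \eqref{eq:thomason} multiplied by $2$ and by $\ell-1$ respectively. They expected a corresponding formula over every field of characteristic zero. We prove this.

\begin{theorem}\label{thm:main}
Let $\F$ be a field of characteristic zero, let $\ell\geq2$ be an integer, and let $\gamma$ be the largest order less than $\ell$ of a subgroup of $\F^\times$. For every $\xi>0$ and all sufficiently large $t$, every simple $\F$-representable matroid $M$ with no $U_{2,\ell+2}$-minor and no $M(K_t)$-minor satisfies
\[|M|\leq(1+\xi)\,\gamma\alpha\, t\sqrt{\log t}\cdot r(M).\]
Every sufficiently large rank is attained by such a matroid with $|M|\geq(1-\xi)\gamma\alpha t\sqrt{\log t}\cdot r(M)$.
\end{theorem}

Here $\gamma=\ell-1$ for $\F=\mathbb C$, and $\gamma=2$ for $\F=\mathbb R$ and $\ell\geq3$. The best previous upper bound that we know for these classes is the exponential one in \cite{NNR}.

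The lower bound comes from a construction in \cite{NNR}, which we recall. Let $\Gamma\leq\F^\times$ have order $\gamma$. For a simple graph $G$, let $D(G)$ be represented by independent vectors $b_v$ for $v\in V(G)$, together with all vectors $b_u-\lambda b_v$ for $uv\in E(G)$ and $\lambda\in\Gamma$. Contracting an element and simplifying gives a restriction of $D(G')$, for a minor $G'$ of $G$ with one vertex fewer. Hence minors of rank two have at most $\gamma+2\leq\ell+1$ points. If $D(G)$ has an $M(K_t)$-minor, then $M(K_t)$ is a spanning restriction of $D(G')$ for some $(t-1)$-vertex minor $G'$ of $G$. Two non-adjacent vertices of $G'$ would give two hyperplanes covering $M(K_t)$. This is impossible, because a graph or its complement is connected. So $G$ has a $K_{t-1}$-minor. The lower bound follows from \eqref{eq:thomason}, by taking $G$ to consist of isolated vertices and many copies of a near-extremal $K_{t-1}$-minor-free graph.

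\section{A Minimal Approach}

Fix $\F$, $\ell$ and $\gamma$ as above, and let $\cM$ be the class of $\F$-representable matroids with no $U_{2,\ell+2}$-minor. The upper bound is a consequence of the following comparison between members of $\cM$ and graphs.

\begin{theorem}\label{thm:graphic}
Fix $A>0$ and $0<\xi<1$. Let $d$ be sufficiently large, and let $t:=\lceil Ad/\sqrt{\log d}\,\rceil$. Every non-empty simple $M\in\cM$ with $|M|\geq d\,r(M)$ has an $M(K_t)$-minor, or has an $M(G)$-minor for some non-empty simple graph $G$ with at least $(1-\xi)d|V(G)|/\gamma$ edges.
\end{theorem}

To deduce Theorem~\ref{thm:main}, let $s$ be large and $\xi$ small, and take $A=4$ and $d=(1+3\xi)\gamma\alpha s\sqrt{\log s}$. Then $t\geq s$, so the first outcome gives an $M(K_s)$-minor. So does the second, by \eqref{eq:thomason}.

We identify elements with their representing vectors, up to scalars, so that contraction is a quotient map. We say $N$ \emph{contains} a vector if a non-zero multiple of it is an element of $N$. Minors are simplified unless stated otherwise, so $|N|$ counts points. A line is \emph{long} if it has at least three points. We identify a flat $F$ with its linear span. A set is \emph{independent over $F$} if it is independent in $N/F$. A \emph{class over $F$} is the set of elements of $N$ that form one point of $N/F$, and it is \emph{trivial} if it has one element. The vectors in a class are scaled so that their differences lie in $F$. Summing over the classes $X$ over $F$,
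\begin{equation}\label{eq:loss}
|N|-|N/F|=|F|+\sum_X(|X|-1).
\end{equation}

Every member of $\cM$ is complex-representable, since a finitely generated field of characteristic zero embeds in $\mathbb C$. We use the following known results, in which the constants may depend on $\ell$.
\begin{itemize}
\item[(R1)] (Kung~\cite{Kung}; see also \cite{GNW}.) There is a constant $C_0\geq1$ such that $|N|\leq C_0r(N)^2$ for all $N\in\cM$.
\item[(R2)] (Geelen and Whittle~\cite{GW}.) For every $s$ there is a constant $a(s)$ such that every $N\in\cM$ with $|N|>a(s)r(N)$ has an $M(K_s)$-minor.
\item[(R3)] (Geelen and Nelson~\cite{GN}.) There is a constant $h$ with the following property. Suppose $N\in\cM$ has a spanning $M(K_n)$-restriction, and let $B$ be the set of edges at one vertex. Then there is a matroid $N'$ on the same ground set, whose rank function differs from that of $N$ by at most $h$, and in which every element is spanned by at most two elements of $B$.
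\item[(R4)] (Thomason~\cite{Th01}.) For fixed $0<p<1$ and $\eta>0$, every $\eta n$-connected graph with $n$ vertices and at least $p\binom n2$ edges has a complete minor of order at least
\[(1-o(1))\,n\sqrt{\frac{\log(1/(1-p))}{\log n}}.\]
\end{itemize}
We have stated (R3) as it follows from the form quoted in \cite[Section 3]{GNW}, which says that $N$ is within a bounded number of lifts and projections of a matroid framed by a subset of $B$. That theorem applies because $\cM$ contains no projective geometry of rank four.

Our plan follows the way Harvey and Wood~\cite{HW} find disjoint long cycles. They pass to a minor-minimal dense graph, in which every edge lies in many triangles, as observed by Mader~\cite{Mad68}. They then choose an extremal family of cycles, and use minimality to show that it can be enlarged. For us, minimality gives many long lines, and the extremal object is a highly connected graphic restriction that is enlarged one vertex at a time. As in \cite{Mad72,Th01}, an additive term in the definition of minimality also provides connectivity.

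Let $\delta>0$ be the constant of Lemma~\ref{lem:cone}, which depends only on $\ell$, and let
\[k:=\bigl\lfloor\min\{1/(5C_0),\ \xi\delta/4\}\cdot d\bigr\rfloor.\]
Call a simple matroid $N\in\cM$ \emph{dense} if $r(N)\geq2k$ and $|N|\geq d(r(N)-k)$. Call it \emph{minimal} if it is dense and no proper minor is dense. A minimal matroid $M$ has the following properties.
\begin{itemize}
\item[(M1)] $|M|\geq d\,r(M)/2$, and $|N|\leq d\,r(N)$ for every minor $N$ of $M$.
\item[(M2)] $|M|-|M/F|\geq d(r(F)-2k)$ for every flat $F$.
\item[(M3)] $M$ has at least $d|M|/\ell^2$ long lines.
\item[(M4)] $r(P)+r(Q)-r(M)\geq k$ for every partition $(P,Q)$ of $E(M)$ with $r(P),r(Q)\geq2k$.
\end{itemize}
Indeed, by (R1) a minor $N$ of rank at most $2k$ has at most $d\,r(N)$ elements, and fewer than $dk$. In particular $r(M)>2k$. A proper minor $N$ of rank at least $2k$ has $|N|<d(r(N)-k)$. These bounds give (M1) and (M2), where for $N=M$ in (M1) we first delete one element. Applied to $M|P$ and $M|Q$ they give (M4). They also show that contracting any one element loses more than $d$ points. So every element is on at least $(d-1)/(\ell-1)$ long lines. Each line has at most $\ell+1$ points, and (M3) follows.

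\begin{theorem}\label{thm:minimal}
The conclusion of Theorem~\ref{thm:graphic} holds for every minimal matroid.
\end{theorem}

A matroid satisfying the hypothesis of Theorem~\ref{thm:graphic} has rank at least $d/C_0\geq2k$ by (R1). It is therefore dense and has a minimal minor, so Theorem~\ref{thm:minimal} implies Theorem~\ref{thm:graphic}. We prove Theorem~\ref{thm:minimal} next, postponing the lemmas it needs to Section~\ref{sec:lemmas}.

\section{Proof of Theorem~\ref{thm:minimal}}\label{sec:main}

A \emph{web} in a matroid $N\in\cM$ is an $n^{3/5}$-connected graph $G$ on $n$ vertices, with a distinguished \emph{root} and a vector $b_v$ for each vertex $v$, such that
\begin{itemize}
\item the root has the zero vector, and the other vectors are linearly independent, and
\item $N$ contains $b_u-b_v$ for every edge $uv$.
\end{itemize}
Thus $M(G)$ is a restriction of $N$, although the vectors $b_v$ need not be in $N$. Let $\spn G$ be their span. The \emph{support} of a vector in $\spn G$ is the set of non-root vertices at which it has a non-zero coordinate. A \emph{cone} is a web with at most $32d+1$ vertices, whose root is adjacent to every other vertex, and which is $\delta d$-connected after the root is deleted. Webs are \emph{skew} if their spans form a direct sum.

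Let $M$ be minimal and have no $M(K_t)$-minor. We shall find the second outcome of Theorem~\ref{thm:graphic}. In this section, constants may depend on $\ell$, $A$ and $\xi$. The first three claims show that $M$ has rank $O(d)$.

\begin{claim}\label{cl:large}
For each $\eta>0$ there is a constant $K(\eta)$ such that, for every flat $H$, at most $K(\eta)\,d\,r(H)$ elements lie in classes over $H$ of size at least $\eta d$.
\end{claim}
\begin{proof}
Let $\beta>0$ be a sufficiently small constant. Choose as many such classes $X_1,\dots,X_m$ as possible that are independent over $H$. We contract one element from each in turn, which does not affect the classes still to be used. Let $N$ be the current minor and $X$ the next class. Join $x,x'\in X$ if $N$ contains $x-x'$.

Suppose every $x\in X$ has at most $\beta|X|$ non-neighbours. By Lemma~\ref{lem:rank} with $\sigma=\frac12$, there is an independent set $I\subseteq X$ with $|I|\geq|X|/\Lambda\geq\eta d/\Lambda$. Each vertex has at most $\beta\Lambda|I|$ non-neighbours in $I$. So the graph induced on $I$ is $\frac12|I|$-connected and has edge density at least $1-2\beta\Lambda$. Its cycle matroid is a restriction of $N$. If $\beta$ is small enough, then (R4) gives an $M(K_t)$-minor, a contradiction.

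Hence some $x\in X$ has more than $\beta|X|$ non-neighbours. They lie on at least $\beta|X|/\ell$ lines through $x$, none of which has an element in $H$. Contracting $x$ therefore adds at least $\beta\eta d/\ell$ new points to the span of $H$. By (M1) we have $m\beta\eta d/\ell\leq d\,r(H)$. All the classes in question lie in a flat of rank $r(H)+m$, and a second application of (M1) proves the claim.
\end{proof}

Let $c:=\lceil(32A)^2/\delta^3\rceil+1$.

\begin{claim}\label{cl:cones}
There is a constant $R$ such that if $r(M)\geq Rd$, then $M$ has $c$ skew cones.
\end{claim}
\begin{proof}
Suppose we have skew cones $G_1,\dots,G_j$ with $0\leq j<c$. Their span $H$ has rank at most $32cd$. If two elements of a class over $H$ differ by $z\neq0$, then $z$ has a non-zero component in some $\spn{G_i}$. The class then remains non-trivial over $\spn{G_i}$ after the other cones are contracted. By Lemma~\ref{lem:classes}, there are at most $C\,r(M)$ non-trivial classes over $H$, for a constant $C$. By (M1) and Claim~\ref{cl:large}, the number of elements in $H$ or in these classes is at most
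\[C\eta d\,r(M)+32c(1+K(\eta))d^2.\]
Choose $\eta$ small and then $R$ large. By (M1), this number is then at most $\varepsilon_0|M|$, with $\varepsilon_0$ as in Lemma~\ref{lem:cone}. By (M1), (M3) and that lemma, there is a cone skew to $H$.
\end{proof}

\begin{claim}\label{cl:small}
$r(M)<Rd$.
\end{claim}
\begin{proof}
Otherwise, let $G_1,\dots,G_c$ be skew cones. We join them up to obtain a $K_t$-minor. Let $X_i$ be the set of elements representing the edges of $G_i$, and let $U_i$ be its set of non-root vertices. For $I\subseteq[c]$, write $X_I$ and $U_I$ for the corresponding unions, and write $\bar I:=[c]-I$.

Each $X_i$ has rank at least $\delta d\geq2k$. By (M4) and Lemma~\ref{lem:link}, there is a minor $N$ in which the cones are still skew and are spanning, and in which $\kappa_N(X_I,X_{\bar I})\geq k$ for every non-empty proper subset $I$. The vectors $b_u$ with $u\in U_{[c]}$ are elements of $N$ and form a basis.

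Apply Lemma~\ref{lem:rigid} to each $G_i$, after contracting the other cones. This expresses each element $y$ of $N$ as $w(y)+s(y)$, where $w(y)$ lies in a fixed subspace $W$ of bounded dimension, and $s(y)$ has support of size at most $2c$. For $y\in X_{[c]}$, take $s(y)=y$. Call two vertices \emph{related} if both lie in the support of some $s(y)$.

Fix a non-empty proper subset $I$, and let $T$ be the vertex set of a maximal matching of related pairs between $U_I$ and $U_{\bar I}$. Outside $T$, the support of each $s(y)$ lies within $U_I$ or within $U_{\bar I}$. Partitioning the elements accordingly gives $k\leq|T|+2\dim W$. So the matching has at least $k/3$ pairs. Let $p:=\lfloor k/(3c^2)\rfloor$. Since $I$ was arbitrary, there is a tree on $[c]$ such that, for each of its edges $ij$, there is a matching of $p$ related pairs between $U_i$ and $U_j$. For each of these pairs $f$, fix an element $y_f$ such that the support of $s(y_f)$ contains $f$.

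Draw an arc from $f$ to another pair $f'$ if $f'$ meets the support of $s(y_f)$. There are fewer than $cp$ pairs, each of out-degree at most $2c^2$. Discard those of in-degree greater than $4c^3$, of which there are at most $p/2$. Each remaining pair is joined by an arc to at most $6c^3$ others. So we can greedily select $\lfloor p/(20c^4)\rfloor$ pairs from each matching, with no arc between selected pairs.

Contract every $b_v$ such that $v$ is in the support of $s(y_f)$ for a selected pair $f$, but $v\notin f$. At most $2c^2p\leq k\leq\delta d/4$ vertices are involved, and none of them is in a selected pair. Next choose boundedly many elements $x$ whose vectors $w(x)$ span all the $w(y)$. Contract these elements, and the $b_v$ with $v$ in the supports of the vectors $s(x)$. Every $w(y)$ is now zero. Delete boundedly many further vertices so that the remaining $b_v$ are independent. Discard the boundedly many selected pairs that have lost a vertex.

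For each remaining selected pair $uv$, the resulting minor contains $b_u-\lambda b_v$ for some $\lambda\neq0$. Let $G_i'$ be the graph induced by $G_i$ on what remains of $U_i$. It is $\frac12\delta d$-connected. By Lemma~\ref{lem:gains}, $\lambda$ takes at most $\ell-1$ values for each edge of the tree. Multiply the vectors of each $G_i'$ by a common scalar, so that the most frequent value for each edge of the tree becomes $1$.

Let $G^*$ be the union of the graphs $G_i'$ and the pairs with $\lambda=1$. Then $M(G^*)$ is a minor of $M$. The graph $G^*$ is $\Omega(d)$-connected, has between $c\delta d/2$ and $32cd$ vertices, and has minimum degree at least $\delta d/2$. Its edge density is therefore at least $\delta/(64c)$. By (R4), it has a complete minor of order at least
\[(1-o(1))\frac{c\delta d}{2}\sqrt{\frac{\delta}{64c\log d}}\;\geq\;(2-o(1))\frac{Ad}{\sqrt{\log d}}\;\geq\;t,\]
a contradiction.
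\end{proof}

Let $\theta:=d^{2/3}$, and let $m$ be the constant of Lemma~\ref{lem:grow}. Among the $(\theta/m)$-connected webs in $M$ with at least $\delta d$ vertices, choose $G$ with as many vertices as possible. There is such a web, by Lemma~\ref{lem:cone} applied to the empty flat. Let $n:=|V(G)|$ and $F:=\spn G$. By Claim~\ref{cl:small}, we have $\delta d\leq n\leq Rd+1$.

\begin{claim}\label{cl:span}
$M$ has a minor $N$ in which $G$ is a spanning web, such that $|N|\geq d(n-2k)-O(d^{5/3})$.
\end{claim}
\begin{proof}
Let $F^+$ be the flat spanned by $F$ and all classes over $F$ of size at least $\theta$. If $r(F^+)\geq r(F)+m$, then Lemma~\ref{lem:grow} adds to $G$ a vertex of degree at least $\theta/m$. The new graph is $(\theta/m)$-connected, and it is a web since $n=O(d)$. This contradicts the choice of $G$. So $r(F^+)<r(F)+m$.

By Lemma~\ref{lem:classes} and Claim~\ref{cl:small}, there are $O(d)$ non-trivial classes over $F$. Those outside $F^+$ have fewer than $\theta$ elements each. By (M2) and \eqref{eq:loss},
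\[d(n-1-2k)\leq|M|-|M/F|\leq|F^+|+O(d\theta).\]
Obtain $N$ from $M|F^+$ by contracting a basis of $F^+$ over $F$. By Lemma~\ref{lem:lines}, this loses $O(d)$ points.
\end{proof}

Apply Lemma~\ref{lem:rigid} to $G$ in $N$, obtaining boundedly many elements $x_1,x_2,\dots$ and a bounded set $J$ of vertices. Since $G$ is $n^{3/5}$-connected, some connected subgraph with $O(n^{2/5})$ vertices contains $J$ and the root. Contract this subgraph to the root, and contract $x_1,x_2,\dots$. By Lemma~\ref{lem:lines}, this loses $O(d^{7/5})$ points. Every element is now spanned by at most two of the vectors $b_v$.

Delete boundedly many vertices so that the remaining non-root vectors are independent, and keep only the elements spanned by at most two of these. This loses $O(d)$ points. What remains of $G$ is $(\theta/2m)$-connected, so it is still a web. Lemma~\ref{lem:group} now gives a graphic minor of $M$, whose graph is simple, has at most $n$ vertices, and has at least
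\[\frac{d(n-2k)-O(d^{5/3})}{\gamma}\geq(1-\xi)\frac{dn}{\gamma}\]
edges. The inequality holds since $2k\leq\xi\delta d/2\leq\xi n/2$. This proves Theorem~\ref{thm:minimal}, and with it Theorems~\ref{thm:main} and~\ref{thm:graphic}.

\section{Supporting Lemmas}\label{sec:lemmas}

Here we prove the lemmas used in Section~\ref{section:dummy}\label{section:dummy}\hspace{-1em}\phantom{x}%
\ignorespaces
\end{document}
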